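\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathrm{Gen}}
\DeclareMathOperator{\prt}{par}
\DeclareMathOperator{\Chi}{Chi}
\DeclareMathOperator{\supp}{supp}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\KK{\mathbb K}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Chaos and frequent hypercyclicity on trees]{Chaos and frequent hypercyclicity for weighted shifts on directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
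\keywords{Weighted shift, directed tree, chaos, frequent hypercyclicity, invariant measure, continued fraction}
\subjclass[2020]{Primary 47A16, 47B37; Secondary 05C05, 37A25, 46A45}

\begin{document}

\begin{abstract}
We sharpen the characterization, due to Grosse-Erdmann and Papathanasiou, of chaotic weighted backward shifts on Fr\'echet sequence spaces over a directed tree. For unrooted trees, their condition on infinitely many auxiliary trees is replaced by an alternative between two elementary conditions. Chaos is also equivalent to the existence of an invariant measure of full support with finite first moment, and no smaller moment suffices. On $\ell^p$, $1\leq p<\infty$, over an arbitrary tree, we show that frequent, upper frequent and reiterative hypercyclicity coincide, and we characterize them by the continued fractions that govern chaos, evaluated along sets of positive density. Finally, we determine the trees on which frequent hypercyclicity implies chaos: they are those in which every vertex has a descendant beyond which the tree no longer branches.
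\end{abstract}

\maketitle

\section{Introduction}

Weighted shifts are among the few operators whose dynamics can be read off from explicit data. On $\ell^p$ over $\NN_0$ or $\ZZ$, chaos amounts to the convergence of a series formed from the weights \cite{Gro00}. Bayart and Ruzsa \cite{BaRu15} proved that the same series decides frequent and upper frequent hypercyclicity, and reiterative hypercyclicity was added to the list in \cite{BMPP16}. On $c_0$, in contrast, a frequently hypercyclic shift need not be chaotic \cite{BaGr07}.

The passage from $\NN_0$ and $\ZZ$ to directed trees goes back to Jab{\l}o\'nski, Jung and Stochel \cite{JJS12} in operator theory, and to Mart\'inez-Avenda\~no \cite{Mar17} in linear dynamics. Grosse-Erdmann and Papathanasiou then characterized hypercyclicity \cite{GP23} and chaos \cite{GP}. On a rooted tree, they showed, a shift is chaotic exactly when the space contains a unit flow from every vertex; on $\ell^p$ this means that certain continued fractions are finite. On an unrooted tree their characterization has a second part. For every vertex $v$ and every $\eps>0$ one has to find a period $N$ and a flow that is $\eps$-close to $e_v$ on an auxiliary tree $V^N_-(v)$, see \cite[Theorem 4.4 and Section 8]{GP}. They also isolated two simple hypotheses, each of which makes this search unnecessary, and showed that neither is implied by chaos.

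Among later contributions, the closest to ours is that of Menet and Papathanasiou \cite{MePa} on operator-weighted shifts on $\ell^p$-sums and $c_0$-sums. They characterize chaos through fixed points, show that it implies frequent hypercyclicity, give a necessary condition for the latter, and exhibit a frequently hypercyclic, non-chaotic shift on an $\ell^p$-sum. Chen, Dong and Zhou \cite{CDZ} have extended the Bayart--Ruzsa theorem to lattice graphs of finite width. For other spaces over trees and other notions of chaos see \cite{CCZZ} and \cite{ACP}.

Our first aim is to bring the theorem of Grosse-Erdmann and Papathanasiou into a simpler and stronger form. We show that every chaotic shift on an unrooted tree satisfies one of their two simple hypotheses, so that the auxiliary trees are never needed. Moreover, the resulting conditions follow as soon as the shift has an invariant measure of full support with finite first moment.

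One would then like to go further and deduce the same conditions on $\ell^p$ from frequent hypercyclicity alone, as Bayart and Ruzsa did. Our second aim is to settle this for every tree. The obstacle is that masses which are to reach a vertex at different times may travel along different branches. Even if every branch has expensive stretches, the masses can arrange to cross them simultaneously, and the orbit is then large only at rare moments. We prove that the Bayart--Ruzsa theorem holds on a tree if and only if every vertex has a descendant beyond which there is no branching. On all trees, however, frequent, upper frequent and reiterative hypercyclicity remain equivalent on $\ell^p$, and we characterize them in terms of the weights.

Section \ref{s-not} collects the notation. In Section \ref{s-meas} we relate fixed points to invariant measures for a general class of shifts, and in Section \ref{s-chaos} we deduce the characterization of chaos, Theorem \ref{t-chaos}. Frequent hypercyclicity on $\ell^p$ is characterized in Section \ref{s-fhc}, see Theorem \ref{t-fhc}. Section \ref{s-trees} contains the classification of trees, Theorem \ref{t-class}. The construction given there also shows that the first moment in Theorem \ref{t-chaos} is optimal.

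\section{Definitions and notation}\label{s-not}

We follow the terminology of \cite{GP}.

\subsection{Trees}
Let $V$ be a countable directed tree, rooted or not. We write $\prt(v)$ for the parent of a vertex $v$, $\Chi^n(v)$ for its set of descendants of degree $n$, and $V(v)=\bigcup_{n\geq0}\Chi^n(v)$. The generations are denoted by $\gen_k$, $k\in\ZZ$; in a rooted tree those with $k<0$ are empty. If $V$ is unrooted, the generation $\gen(v)$ of $v$ is the increasing union of the sets $\Chi^n(\prt^n(v))$. A vertex $v$ \textit{starts a free right end} if $|\Chi^n(v)|=1$ for all $n$.

A tree with a leaf carries no hypercyclic shift \cite[Remark 4.1]{GP23}. \textit{We therefore assume throughout that $V$ has no leaves.}

\subsection{Sequence spaces}
Let $\KK=\RR$ or $\CC$, and let $X\subset\KK^V$ be a Fr\'echet sequence space in which the unit sequences $(e_v)_{v\in V}$ form an unconditional basis. Then $X$ is solid: if $f\in X$ and $|g|\leq|f|$, then $g\in X$. We call a generation $G$ \textit{summable} if
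\[
\sum_{u\in G}|f(u)|<\infty\quad\text{for all } f\in X.
\]
This sum is then a continuous seminorm, by the Banach--Steinhaus theorem.

A \textit{weight} is a family of non-zero scalars indexed by $V$. The spaces $\ell^p(V,\mu)$, $1\leq p<\infty$, and $c_0(V,\mu)$ consist of the $f$ for which $(f(v)\mu_v)_v$ lies in $\ell^p(V)$ or $c_0(V)$. We attach the exponent $p=\infty$ to $c_0$, and $p^*$ is conjugate to $p$. In these spaces $G$ is summable if and only if $(1/\mu_u)_{u\in G}\in\ell^{p^*}(G)$.

\subsection{Weighted backward shifts}
For a weight $\lambda$ we set
\[
(B_\lambda f)(v)=\sum_{u\in\Chi(v)}\lambda_uf(u),\quad v\in V,
\]
the series being unconditionally convergent, and we write $B$ if $\lambda\equiv1$. For $u\in V(v)$, $\lambda(v\to u)$ is the product of the weights along the path from $v$ to $u$, with $v$ omitted. If $\lambda_v=\mu_{\prt(v)}/\mu_v$, then $B_\lambda$ on $X$ is conjugate to $B$ on $\{f:(f(v)\mu_v)_v\in X\}$. Results stated for $B$ on general or weighted spaces thus cover all weighted shifts.

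A \textit{unit flow from $v$} is a sequence $f$ supported in $V(v)$ with $f(v)=1$ and $f(u)=(Bf)(u)$ for all $u\in V(v)$.

We recall the continued fractions of \cite[Section 5]{GP}. Let $W$ be a tree of finite length with root $v$, and let $1<p<\infty$. Then $c_p(W,\mu)=0$ if $W=\{v\}$, and otherwise
\[
c_p(W,\mu)=\Big(\sum_{u\in\Chi(v)}\big(|\mu_u|^p+c_p(W(u),\mu)^p\big)^{-p^*/p}\Big)^{-1/p^*}.
\]
For $p=\infty$ the summand is $\max(|\mu_u|,c_\infty(W(u),\mu))^{-1}$. For trees of infinite length one takes the supremum over the truncations. Finally, $c_1(W,\mu)$ is the infimum of $\sum_{n\geq1}|\mu_{v_n}|$ over the branches $(v,v_1,v_2,\ldots)$.

\subsection{Linear dynamics}
An operator $T$ on a separable Fr\'echet space $X$ is \textit{chaotic} if it has a dense orbit and a dense set of periodic points. It is \textit{frequently}, \textit{upper frequently} or \textit{reiteratively hypercyclic} if there is some $x$ such that, for every non-empty open set $U$, the set $\{n:T^nx\in U\}$ has positive lower, upper or upper Banach density, respectively; see \cite{GrPe11}, \cite{BMPP16}. A set $A\subset\NN_0$ has positive upper Banach density if and only if there is some $\delta>0$ such that, for every $N$, some interval of $N$ integers contains at least $\delta N$ elements of $A$.

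All measures are Borel probability measures. By a \textit{gauge} we mean a non-decreasing subadditive function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(t)\leq t$; examples are $t$, $\min(1,t)$ and $t/\log(e+t)$. A measure $\nu$ on $X$ is \textit{$\varphi$-integrable} if $\int\varphi(q(x))\,d\nu(x)<\infty$ for every continuous seminorm $q$. For $\varphi(t)=t$ we say that $\nu$ has \textit{finite first moment}.

We use standard ergodic theory, see \cite{Fur81}, \cite{Pet83}. An ergodic measure of full support makes $T$ frequently hypercyclic, by Birkhoff's theorem. Countable products of strongly mixing systems are strongly mixing, and the product of an ergodic and a strongly mixing system is ergodic. Countably many ergodic systems have an ergodic joining, for instance almost any ergodic component of their product. We also need Furstenberg's correspondence principle in the following form.
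\begin{itemize}
\item[(F)] Let $\tau$ be a homeomorphism of a compact metric space, $E$ a clopen set and $\delta>0$. Suppose that for every $N$ there is a point $\omega$ with $\tau^n\omega\in E$ for at least $\delta N$ values of $n\in[1,N]$. Then $\tau$ has an ergodic invariant measure $\PP$ with $\PP(E)>0$.
\end{itemize}

\section{Fixed points and invariant measures}\label{s-meas}

In this section only the division of the tree into generations matters.

\begin{definition}
Let $X\neq\{0\}$ be a separable Fr\'echet space, and let $P_k$, $k\in\ZZ$, be continuous projections with $P_kP_l=0$ for $k\neq l$ such that $x=\sum_kP_kx$ unconditionally for every $x\in X$. An operator $T$ on $X$ is a \textit{graded shift} if $TP_{k+1}=P_kT$ for all $k$.
\end{definition}

Shifts on trees are graded, with $P_kf=f\chi_{\gen_k}$, and so are the shifts of \cite{MePa}. For a scalar sequence $\xi$ with $\sup_k|\xi_k|\leq1$ we put $D_\xi x=\sum_k\xi_kP_kx$. By unconditionality, $D_\xi x$ depends continuously on $(\xi,x)$, where $\xi$ carries the product topology. Moreover, the topology of $X$ is given by seminorms $q_1\leq q_2\leq\ldots$ with $q_l(D_\xi x)\leq q_l(x)$. With $(\sigma\xi)_k=\xi_{k+1}$ we have
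\begin{equation}\label{e-comm}
TD_\xi=D_{\sigma\xi}T.
\end{equation}

Our basic tool is the random deletion of generations. Let $\Xi=\{0,1\}^\ZZ$, and let $\beta_\eta$ be the Bernoulli measure on $\Xi$ under which each coordinate equals $1$ with probability $\eta$. We also write $\sigma$ for the shift acting on every factor of $\Xi^\NN$.

\begin{lemma}\label{l-thin}
Let $(\Omega,\PP)$ be a probability space and $Z_j:\Omega\times\Xi\to[0,\infty]$, $j\geq1$, measurable functions such that, for almost every $\omega$, $Z_j(\omega,\cdot)$ is continuous and vanishes at $0$. If each $\eta_j\in(0,1)$ is sufficiently small and $\beta=\bigotimes_j\beta_{\eta_j}$, then the following holds for almost every $\omega$.
\begin{enumerate}
\item[\rm(a)] We have $\sum_jZ_j(\omega,\xi^j)<\infty$ for $\beta$-almost every $(\xi^j)_j\in\Xi^\NN$.
\item[\rm(b)] For any finite $J\subset\NN$, any non-empty open sets $O_j\subset\Xi$, $j\in J$, and any $\eps>0$, the event
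\[
\xi^j\in O_j\ \ (j\in J),\qquad\sum_{j\notin J}Z_j(\omega,\xi^j)<\eps
\]
has positive $\beta$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\eta\to0$, $\beta_\eta$ tends weakly to the point mass at $0$. By dominated convergence, $\iint\min(1,Z_j)\,d\beta_{\eta_j}d\PP\leq2^{-j}$ for small $\eta_j$, which gives (a). Given $\omega$ as in (a), there is some $n\geq\max J$ such that $\sum_{j>n}Z_j<\eps/2$ with positive probability. The conditions $\xi^j\in O_j$ for $j\in J$, and $Z_j<\eps/(2n)$ for the other $j\leq n$, define non-empty open sets. They therefore have positive probability, and (b) follows by independence.
\end{proof}

Random series have been used before to construct mixing measures, see Murillo-Arcila and Peris \cite{MuPe13} and Agneessens \cite{Agn}. In the next result we randomize stationary orbits that are themselves random.

\begin{proposition}\label{p-full}
Let $T$ be a graded shift on $X$ and $\varphi$ a gauge. Let $\nu_i$ be countably many $\varphi$-integrable invariant measures such that the sets $P_k(\supp\nu_i)$ together span a dense subspace of $X$. Then $T$ has a $\varphi$-integrable ergodic measure of full support. If all $\nu_i$ are strongly mixing, this measure can be taken strongly mixing.
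\end{proposition}

\begin{proof}
Fix a countable dense set of scalars. Let $(\nu_j')_{j\geq1}$ be a list in which the image of each $\nu_i$ under multiplication by each of these scalars occurs infinitely often. On $\Omega=X^\NN$ consider $\tau=T\times T\times\cdots$ and $\PP=\bigotimes_j\nu'_j$. Almost surely, every point of $\bigcup_j\supp\nu_j'$ is a cluster point of $\omega=(x_j)_j$. Hence, almost surely,
\begin{equation}\label{e-dense}
\text{the finite sums }\sum_{j\in J}P_{k_j}x_j,\ k_j\in\ZZ,\text{ are dense in }X.
\end{equation}
If all $\nu_i$ are strongly mixing, then so is $\PP$. Otherwise we replace $\PP$ by an ergodic component for which \eqref{e-dense} still holds almost surely and all $\varphi(q_l(x_j))$ are still integrable.

Apply Lemma \ref{l-thin} to $Z_j(\omega,\xi)=q_j(D_\xi x_j)$. By dominated convergence we may take $\eta_j$ so small that also $\EE\varphi(Z_j)\leq2^{-j}$. Then
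\[
\Phi=\sum_{j\geq1}D_{\xi^j}x_j
\]
converges $\PP\otimes\beta$-almost surely, and $T\Phi=\Phi\circ(\tau\times\sigma)$ by \eqref{e-comm}. The law of $\Phi$ is therefore ergodic, and strongly mixing if $\PP$ is. It is $\varphi$-integrable because
\[
\EE\varphi(q_l(\Phi))\leq\sum_{j<l}\EE\varphi(q_l(x_j))+1.
\]

Let $U\neq\varnothing$ be open, and fix a typical $\omega$. By \eqref{e-dense}, $U$ contains a set $\{x:q_l(x-y)<2\eps\}$ with $y=\sum_{j\in J}P_{k_j}x_j$. Put $J'=J\cup\{1,\ldots,l\}$. Then $\Phi\in U$ whenever $\xi^j$ is close enough to $\chi_{\{k_j\}}$ for $j\in J$, $\xi^j$ is close enough to $0$ for $j\in J'\setminus J$, and $\sum_{j\notin J'}Z_j<\eps$. By Lemma \ref{l-thin}(b) this has positive probability.
\end{proof}

For $\ell^p$-sums and $c_0$-sums, the equivalence of (i) and (ii) in the next theorem is due to Menet and Papathanasiou \cite[Proposition 3.5]{MePa}. The point for us is that (iii) suffices.

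\begin{theorem}\label{t-graded}
For a graded shift $T$ on $X$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $T$ is chaotic;
\item[\rm(ii)] $P_k(\ker(I-T))$ is dense in $P_kX$ for every $k\in\ZZ$;
\item[\rm(iii)] $T$ has an invariant measure with finite first moment whose support spans a dense subspace;
\item[\rm(iv)] $T$ has a strongly mixing measure of full support with finite first moment.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (iii). Let $\nu_j$ be the uniform measures on the orbits of a dense sequence of periodic points. Take $\nu=\sum_j\alpha_j\nu_j$, where $\alpha_j>0$, $\sum_j\alpha_j=1$ and $\sum_j\alpha_j\int q_j\,d\nu_j<\infty$.

(iii) $\Longrightarrow$ (ii). Let $\nu$ be such a measure. Its natural extension is a stationary process $(x_n)_{n\in\ZZ}$ with $x_{n+1}=Tx_n$, each $x_n$ having law $\nu$. Suppose that $x^*\in X^*$ vanishes on $P_k(\ker(I-T))$. Choose a Borel function $\theta$ on $X$ with $|\theta|=1$ and $\theta(x)x^*(P_kx)=|x^*(P_kx)|$, and let $\xi_i=\theta(x_{i-k})$, $i\in\ZZ$. Since $q_l(D_\xi x_0)\leq q_l(x_0)$, the Bochner integral
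\[
h=\EE(D_\xi x_0)
\]
exists in $X$. The pairs $(\sigma\xi,x_1)$ and $(\xi,x_0)$ have the same law, so that $Th=\EE(D_{\sigma\xi}x_1)=h$ by \eqref{e-comm}. Consequently
\[
0=x^*(P_kh)=\EE|x^*(P_kx_0)|.
\]
Thus $x^*\circ P_k$ vanishes on $\supp\nu$, hence on $X$, and the Hahn--Banach theorem gives (ii).

(ii) $\Longrightarrow$ (iv). Apply Proposition \ref{p-full} to the point masses at a dense sequence in $\ker(I-T)$.

(iv) $\Longrightarrow$ (i). The operator is hypercyclic, and (iii), hence (ii), holds. If $Th=h$, then $\sum_{n\in\ZZ}P_{k+nN}h$ has period $N$ and tends to $P_kh$ as $N\to\infty$. Since the periodic points form a subspace, they are dense.
\end{proof}

\section{Chaos on arbitrary trees}\label{s-chaos}

Let $B$ be an operator on a Fr\'echet sequence space $X$ over $V$ in which $(e_v)_{v\in V}$ is an unconditional basis. We consider one condition to the right and one to the left.
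\begin{itemize}
\item[(R)] For every $v\in V$, the space $X$ contains a unit flow from $v$.
\item[(L)] The tree is rooted, or at least one of the following holds:
\begin{itemize}
\item[(L1)] $\sum_{n\geq1}e_{\prt^n(v)}\in X$ for some, and then for every, $v\in V$;
\item[(L2)] no generation is summable.
\end{itemize}
\end{itemize}
Let $Y$ denote the space of finitely supported sequences $y$ such that $\sum_{n\geq1}B^nP_ky$ converges in $X$ for every $k$.

\begin{lemma}\label{l-Y}
Under {\rm(L)}, $Y$ is dense in $X$.
\end{lemma}

\begin{proof}
If $V$ is rooted or (L1) holds, $Y$ contains every $e_v$. Assume (L2), and let $G$ be a generation. Take $f\in X$ with $\sum_{u\in G}|f(u)|=\infty$. The sequences $|f|\chi_F$, $F\subset G$ finite, are bounded in $X$, while their sums are not. Hence the functional $y\mapsto\sum_uy(u)$ is discontinuous on the span of $\{e_u:u\in G\}$, and its kernel is dense in this span. Any $y$ in the kernel satisfies $B^ny=0$ for large $n$, because finitely many vertices of $G$ have a common ancestor. So $y\in Y$.
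\end{proof}

We can now state our characterization of chaos. That (R) together with (L1) or (L2) is sufficient was shown in \cite[Theorems 3.5 and 4.6]{GP}, where the necessity of (R) can also be found. What is new is the necessity of (L) and the equivalence with (iii) and (iv).

\begin{theorem}\label{t-chaos}
Let $V$ be a tree and $X$ a Fr\'echet sequence space over $V$ in which $(e_v)_{v\in V}$ is an unconditional basis. If $B$ is an operator on $X$, then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $B$ is chaotic;
\item[\rm(ii)] conditions {\rm(R)} and {\rm(L)} hold;
\item[\rm(iii)] $B$ has an invariant measure with finite first moment whose support spans a dense subspace;
\item[\rm(iv)] $B$ has a strongly mixing measure of full support with finite first moment.
\end{enumerate}
\end{theorem}

\begin{proof}
We have to show that (R) and (L) together are equivalent to assertion (ii) of Theorem \ref{t-graded}.

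Assume that assertion. For every $v$ there is a fixed point $h\in X$ with $h(v)=1$, and $h\chi_{V(v)}$ is a unit flow from $v$. This is (R). Suppose now that $V$ is unrooted and that (L2) fails, so that some generation $\gen(v)$ is summable. Then $S(f)=\sum_{u\in\gen(v)}f(u)$ is a non-zero continuous functional that depends only on this generation. Hence there is a fixed point $h\in X$ with $S(h)=1$. By absolute convergence,
\[
h(\prt^n(v))=\sum_{u\in\Chi^n(\prt^n(v))}h(u)\longrightarrow S(h)=1\quad(n\to\infty).
\]
Since $X$ is solid, (L1) follows.

Conversely, assume (R) and (L), and let $f_v\in X$ be a unit flow from $v$. Note that $Bf_v=f_v+Be_v$. For $y\in P_kY$, the sequence
\[
h=\sum_vy(v)f_v+\sum_{n\geq1}B^ny\in X
\]
thus satisfies $Bh=h$ and $P_kh=y$. By Lemma \ref{l-Y}, $P_kY$ is dense in $P_kX$.
\end{proof}

\begin{remark}
Neither alternative in (L) can be omitted. A chaotic shift on $\ZZ$ satisfies only (L1), and the chaotic shift on the comb in \cite[Example 3.8]{GP} satisfies only (L2). The non-chaotic shift of \cite[Example 3.7]{GP} satisfies (R) but neither alternative.
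\end{remark}

For the classical spaces we obtain the following, which replaces the conditions on the trees $V_-^N(v)$ in \cite[Section 8]{GP}.

\begin{corollary}
Let $V$ be unrooted, and let $B_\lambda$ be an operator on $X=\ell^p(V)$, $1\leq p<\infty$, or $X=c_0(V)$. Then $B_\lambda$ is chaotic if and only if both of the following hold.
\begin{enumerate}
\item[\rm(a)] For every $v\in V$,
\[
c_p\big(V(v),(\tfrac1{\eps_u\lambda(v\to u)})_{u\in V(v)}\big)<\infty,
\]
where $\eps_u\equiv1$ if $p<\infty$, while $(\eps_u)_u$ is some weight in $c_0(V(v))$ if $X=c_0(V)$.
\item[\rm(b)] Either $\sum_{n\geq1}\lambda(\prt^n(v)\to v)e_{\prt^n(v)}\in X$ for some $v\in V$, or
\[
\Big(\frac{\lambda(w\to u)}{\lambda(w\to v)}\Big)_{u\in\gen(v)}\notin\ell^{p^*}(\gen(v))\quad\text{for every }v\in V,
\]
where $w$ denotes a common ancestor of $u$ and $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
After conjugating $B_\lambda$ to $B$, (b) becomes (L). Condition (R) says that the shift is chaotic over each of the rooted trees $V(v)$, which is (a) by \cite[Theorems 7.5--7.7]{GP}.
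\end{proof}

\section{A characterization of frequent hypercyclicity on $\ell^p$}\label{s-fhc}

In this section $B$ is an operator on $X=\ell^p(V,\mu)$, $1\leq p<\infty$. Condition (R) asks for one flow that is small on all generations. For frequent hypercyclicity we may disregard some generations, and the flow may depend on which ones.

Let $y\neq0$ have finite support $F$. A \textit{trajectory} of $y$ is a sequence $(g_k)_{k\in\ZZ}$ in $X$ such that $g_0=y$, $Bg_{k+1}=g_k$ for all $k$, and $g_k$ is supported in $\bigcup_{v\in F}\Chi^k(v)$ for $k\geq0$. Trajectories exist since there are no leaves. For $v\in V$ and a finite set $K\subset\NN$ we put
\[
c_p(v,K)=\inf\Big\{\Big(\sum_{k\in K}\|g_k\|^p\Big)^{1/p}:(g_k)_k\text{ a trajectory of }e_v\Big\}.
\]
This number increases with $K$. It is an explicit function of the weights. To see this, let $V(v;K)$ be the tree with vertex set $\{v\}\cup\bigcup_{k\in K}\Chi^k(v)$ in which the parent of a vertex is its nearest proper ancestor in this set.

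\begin{lemma}\label{l-cp}
Let $v\in V$ and $K\subset\{1,\ldots,n\}$. Then $c_p(v,K)=c_p(V(v;K),\mu)$, and for every $x\in X$,
\begin{equation}\label{e-cp}
|(B^nx)(v)|^p\,c_p(v,K)^p\leq\sum_{k\in K}\big\|(B^{n-k}x)\chi_{\Chi^k(v)}\big\|^p.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{e-cp} are continuous in $x$ and depend only on $x\chi_{\Chi^n(v)}$. We may thus assume that $x$ has finite support in $\Chi^n(v)$ and that $(B^nx)(v)=1$. Then $x$ is the term $g_n$ of a trajectory of $e_v$, and \eqref{e-cp} follows.

By \cite[Theorem 6.1]{GP}, $c_p(V(v;K),\mu)$ is the infimum of $\|f-e_v\|$ over all sequences $f$ on $V(v;K)$ with $f(v)=1$ whose value at each non-leaf is the sum of the values at its children. Every trajectory of $e_v$ yields such an $f$. Conversely, if such an $f$ has finite norm, then \eqref{e-cp} with $n=\max K$ and $x=f\chi_{\Chi^n(v)}$ gives $c_p(v,K)\leq\|f-e_v\|$.
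\end{proof}

For $A\subset\NN_0$ and $n\in A$ we write
\[
K(A,n)=\{n-m:m\in A,\ m<n\}.
\]
The next lemma is the difference-set argument of Bayart and Ruzsa \cite{BaRu15}, see also \cite{BMPP16}. We include a proof of the form that we need.

\begin{lemma}\label{l-BR}
Let $\alpha_k\geq0$, $k\geq1$, and suppose that for some $M$ either $\alpha_{k+1}\leq M\alpha_k$ for all $k$, or $\alpha_k\leq M\alpha_{k+1}$ for all $k$. If $A$ has positive upper Banach density and $C=\sup_{n\in A}\sum_{k\in K(A,n)}\alpha_k<\infty$, then $\sum_k\alpha_k<\infty$.
\end{lemma}

\begin{proof}
The set of $\theta\in\Xi$ with $\theta_n\sum_{k\geq1}\theta_{n-k}\alpha_k\leq C$ for all $n$ is compact and shift invariant, and it contains $\chi_A$. By (F) it carries an invariant measure with $\delta=\PP(\theta_0=1)>0$, and $\sum_k\alpha_k\PP(\theta_0=\theta_{-k}=1)\leq C$. By Khintchine's recurrence theorem, the $k$ with $\PP(\theta_0=\theta_{-k}=1)>\delta^2/2$ form a set with bounded gaps. The sum of the $\alpha_k$ over this set is finite, and the hypothesis on consecutive terms does the rest.
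\end{proof}

\begin{theorem}\label{t-fhc}
Let $V$ be a tree, and let $B$ be an operator on $\ell^p(V,\mu)$, $1\leq p<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $B$ is frequently hypercyclic;
\item[\rm(ii)] $B$ is upper frequently hypercyclic;
\item[\rm(iii)] $B$ is reiteratively hypercyclic;
\item[\rm(iv)] condition {\rm(L)} holds, and for every $v\in V$ there is a set $A\subset\NN_0$ of positive lower density such that
\begin{equation}\label{e-A}
\sup_{n\in A}c_p(v,K(A,n))<\infty;
\end{equation}
\item[\rm(v)] the same holds with sets $A$ of positive upper Banach density.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii) and (iv) $\Longrightarrow$ (v) are trivial. Call $A$ \textit{$(v,C)$-good} if the supremum in \eqref{e-A} is at most $C$. Subsets and translates of good sets are good. Hence (v) implies the following condition.
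\begin{itemize}
\item[$(*)$] For every $v\in V$ there are $C,\delta>0$ such that, for every $N$, the interval $[1,N]$ contains a $(v,C)$-good set with at least $\delta N$ elements.
\end{itemize}
It suffices to show that (iii) implies (L) and $(*)$, that (i) implies (iv), and that (L) and $(*)$ imply (i).

\textit{Step 1: {\rm(iii)} implies {\rm(L)}.} Let $x$ be reiteratively hypercyclic. Suppose that $V$ is unrooted and that $\gen(v)$ is summable, say $\sum_{u\in\gen(v)}|f(u)|\leq M\|f\|$ for $f\in X$. Let $\eps=1/(2M)$ and
\begin{equation}\label{e-ret}
A=\{n\geq0:\|B^nx-e_v\|<\eps\}.
\end{equation}
For $n\in A$ and $k\in K(A,n)$, the number $(B^nx)(\prt^k(v))$ is the sum of $B^{n-k}x$ over a subset of $\gen(v)$ containing $v$. It therefore differs from $1$ by at most $1/2$. It follows that
\[
\sum_{k\in K(A,n)}|\mu_{\prt^k(v)}|^p\leq(2\eps)^p,\quad n\in A.
\]
Since $|\mu_{\prt^{k+1}(v)}|\leq\|B\|\,|\mu_{\prt^k(v)}|$, Lemma \ref{l-BR} gives (L1).

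\textit{Step 2: {\rm(iii)} implies $(*)$, and {\rm(i)} implies {\rm(iv)}.} Let $v\in V$, and define $A$ by \eqref{e-ret} with $\eps=|\mu_v|/2$. Then $|(B^nx)(v)|\geq1/2$ for $n\in A$. For a finite set $A'\subset A$, \eqref{e-cp} gives
\[
\sum_{n\in A'}c_p(v,K(A',n))^p\leq2^p\sum_{m\in A'}\sum_{n>m}\big\|(B^mx)\chi_{\Chi^{n-m}(v)}\big\|^p\leq(2\eps)^p|A'|.
\]
Hence at least half of the $n\in A'$ satisfy $c_p(v,K(A',n))\leq4\eps$, and these form a $(v,4\eps)$-good set. Taking for $A'$ the intersections of $A$ with suitable intervals, we get $(*)$. If $x$ is frequently hypercyclic, take $A'=A\cap[0,N]$, for which $K(A',n)=K(A,n)$. We find that the good set $\{n\in A:c_p(v,K(A,n))\leq4\eps\}$ has positive lower density.

\textit{Step 3: a stationary schedule for one target.} From now on assume (L) and $(*)$. Fix $y\in Y\setminus\{0\}$, and note that $\sum_{n\geq0}\|B^ny\|^p<\infty$.

For $A,A'\subset[1,N]$ we have $\sum_{|t|<N}|A\cap(A'+t)|=|A||A'|$, so that some $A\cap(A'+t)$ has at least $|A||A'|/(2N)$ elements. Thus in $(*)$ the same sets can be used for the finitely many vertices in the support of $y$. Forming linear combinations of trajectories, we obtain $C,\delta>0$ with the following property. For every $N$ there is a set $A\subset[1,N]$ with $|A|\geq\delta N$ such that every $n\in A$ admits a trajectory of $y$ with
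\begin{equation}\label{e-traj}
\sum_{k\in K(A,n)}\|g_k\|^p\leq C.
\end{equation}

For $p=1$ the trajectories need not have any compactness, so we retain only their norms. Let $Q$ be the closure in $[0,\infty]^\ZZ$ of the set of sequences $(\|g_k\|)_k$, where $(g_k)_k$ is a trajectory of $y$. Every $a\in Q$ satisfies
\[
a(k)=\|B^{-k}y\|\ \ (k\leq0),\qquad a(k)\leq\|B\|\,a(k+1)\ \ (k\in\ZZ).
\]
In particular $a(k)>0$ for $k\geq0$. Hence, for every $n\geq1$, some trajectory of $y$ satisfies
\begin{equation}\label{e-dom}
\|g_k\|\leq2a(k)\quad\text{for all }k\leq n.
\end{equation}

With the convention $0\cdot\infty=0$, let
\[
\Omega_y=\Big\{(\theta_n,a_n)_n\in(\{0,1\}\times Q)^\ZZ:\ \theta_n\sum_{k\geq1}\theta_{n-k}\,a_n(k)^p\leq C\text{ for all }n\Big\}.
\]
This set is shift invariant, and it is compact by lower semicontinuity. By \eqref{e-traj} and (F), it carries an ergodic measure with $\PP(\theta_0=1)>0$. We claim that
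\begin{equation}\label{e-fin}
\sum_{k\in\ZZ}\theta_k\,a_k(k)^p<\infty\quad\text{almost surely.}
\end{equation}
The terms with $k\leq0$ have a finite sum since $y\in Y$. For the others put $R_t=\sum_{k\geq1}\theta_{t+k}\,a_{t+k}(k)^p$, $t\in\ZZ$. Shifting each term separately, as in the mass transport principle, we get
\[
\EE(\theta_0R_0)=\sum_{k\geq1}\EE\big(\theta_0\theta_k\,a_k(k)^p\big)=\sum_{k\geq1}\EE\big(\theta_{-k}\theta_0\,a_0(k)^p\big)\leq C.
\]
So, almost surely, $R_t<\infty$ whenever $\theta_t=1$. By ergodicity this happens for some $t\leq0$. Since $R_{t+1}\leq\|B\|^pR_t$, we conclude that $R_0<\infty$, which proves \eqref{e-fin}.

\textit{Step 4: the frequently hypercyclic vector.} By Lemma \ref{l-Y} there is a sequence $(y_j)_{j\geq1}$ in $Y\setminus\{0\}$ that is dense in $X$. Let $(\Omega,\PP,\tau)$ be an ergodic joining of the systems $\Omega_{y_j}$, with coordinates $(\theta^j_n,a^j_n)$. Suppose that $y_j$ is supported in $d_j$ consecutive generations. For each $k$ let $h_k$ be the $k$-th term of some trajectory of $y_j$, which may depend on $k$. Terms whose indices are congruent modulo $d_j$ have disjoint supports, so that
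\begin{equation}\label{e-disj}
\Big\|\sum_{k\in K}h_k\Big\|\leq d_j\Big(\sum_{k\in K}\|h_k\|^p\Big)^{1/p}\quad\text{for finite }K\subset\ZZ.
\end{equation}
Define
\[
Z_j(\omega,\xi)=2d_j\Big(\sum_{k\in\ZZ}\xi_k\theta^j_k\,a^j_k(k)^p\Big)^{1/p},
\]
and let $Z_j'$ be the same expression without the term $k=0$. By \eqref{e-fin}, Lemma \ref{l-thin} applies to the $Z_j$ and provides a measure $\beta$. By part (b) of that lemma and since $\PP(\theta^j_0=1)>0$, the events
\[
E_{j,l}=\Big\{\xi^j_0=\theta^j_0=1,\ Z_j'(\omega,\xi^j)+\sum_{i\neq j}Z_i(\omega,\xi^i)<\tfrac1l\Big\},\quad j,l\geq1,
\]
have positive $\PP\otimes\beta$-measure. As $\tau\times\sigma$ is ergodic, we can fix a point $(\omega,(\xi^j)_j)$ whose orbit visits every $E_{j,l}$ with positive frequency and along whose orbit $\sum_jZ_j$ is finite.

For $j,n\geq1$ let $(g^{j,n}_k)_k$ be a trajectory of $y_j$ satisfying \eqref{e-dom} for $a=a^j_n$, and put
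\[
x=\sum_{j\geq1}\sum_{n\geq1}\xi^j_n\theta^j_n\,g^{j,n}_n.
\]
By \eqref{e-disj}, the $j$-th inner series converges and has norm at most $Z_j(\omega,\xi^j)$. Hence $x\in X$. For $t\geq1$,
\[
B^tx=\sum_{j\geq1}\sum_{k>-t}\xi^j_{t+k}\theta^j_{t+k}\,g^{j,t+k}_k.
\]
Here the $j$-th inner series has norm at most $Z_j(\tau^t\omega,\sigma^t\xi^j)$, and at most $Z_j'(\tau^t\omega,\sigma^t\xi^j)$ once the term $\xi^j_t\theta^j_t\,y_j$ with $k=0$ is removed. Thus $\|B^tx-y_j\|<1/l$ whenever our point is in $E_{j,l}$ at time $t$, and $x$ is frequently hypercyclic.
\end{proof}

\begin{remark}
(a) For $p>1$ we have $c_p(V(v),\mu)=\sup_nc_p(v,\{1,\ldots,n\})$. Chaos is therefore precisely the case in which one can take $A=\NN_0$ in (iv).

(b) For $p>1$ the assertions are also equivalent to the existence of an ergodic measure of full support. Indeed, Grivaux and Matheron \cite{GM14} proved that a frequently hypercyclic operator on a reflexive space has an invariant measure of full support, and Proposition \ref{p-full} with $\varphi(t)=\min(1,t)$ makes it ergodic. Invariant measures were obtained from reiterative recurrence in \cite{GL23}, and Step 3 is in that spirit.

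(c) The theorem has no analogue on $c_0$, where (i), (ii) and (iii) are already distinct for classical shifts \cite{BaRu15}, \cite{BMPP16}. We do not characterize these properties on $c_0(V,\mu)$.
\end{remark}

\section{The trees on which frequent hypercyclicity implies chaos}\label{s-trees}

By Theorems \ref{t-chaos} and \ref{t-fhc}, chaos and frequent hypercyclicity on $\ell^p$ impose the same condition to the left. Whether they agree to the right depends on the tree.

\begin{theorem}\label{t-class}
Let $V$ be a tree and $1\leq p<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] every frequently hypercyclic weighted backward shift on $\ell^p(V)$ is chaotic;
\item[\rm(ii)] every vertex of $V$ has a descendant that starts a free right end.
\end{enumerate}
\end{theorem}

Condition (ii) holds for the comb and, more generally, for every tree with countably many branches. It fails for the binary tree. We call a vertex \textit{ramified} if none of its descendants, itself included, starts a free right end. Thus (ii) says that there is no ramified vertex. Its necessity will follow from a stronger result, which also shows that the first moment in Theorem \ref{t-chaos} cannot be lowered.

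\begin{theorem}\label{t-ex}
Let $V$ be a tree with a ramified vertex $w$, let $1\leq p\leq\infty$, and let $\varphi$ be an unbounded gauge with $\varphi(t)/t\to0$ as $t\to\infty$. Then there is a positive weight $\mu$ such that $B$ is an operator on $X=\ell^p(V,\mu)$, or on $X=c_0(V,\mu)$ if $p=\infty$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $B$ has a $\varphi$-integrable strongly mixing measure of full support. In particular it is frequently hypercyclic.
\item[\rm(b)] Every fixed point of $B$ vanishes at $w$, so that $B$ is not chaotic. If $V$ has no free right end, then $B$ has no eigenvalue of modulus $\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By dominated convergence, $\frac1s\sum_{t\geq0}\varphi(2^{-t}s)\to0$ as $s\to\infty$. We can therefore choose integers $M_j\geq3$ recursively so that, with $N_j=M_1\cdots M_j$,
\begin{equation}\label{e-M}
\frac1{M_j}\sum_{t\geq0}\varphi(2^{-t}jN_j)\leq2^{-j},\quad j\geq1.
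\end{equation}
Let $H_0=1$ and $H_j=jN_j^{1/p^*}$ for $j\geq1$. This sequence is non-decreasing.

\textit{Step 1: the pieces.} To each vertex $r$ we attach a leafless subtree $W$ with root $r$ and a weight $\rho$ on $W$. The \textit{depth} of a vertex is its distance from $r$. Put $\Pi_0=\{r\}$.

If $r$ is not ramified, let $W$ be any branch starting from $r$, and let $\Pi_j=\varnothing$ for $j\geq1$.

If $r$ is ramified, first prune $V(r)$ by keeping only two children of each vertex that has more than two. Every vertex of the pruned tree still has a descendant with two children, so that its number of descendants of degree $n$ tends to infinity. Suppose that the finite set $\Pi_{j-1}$ has been defined. Choose $L_j$, larger than all depths in $\Pi_{j-1}$, such that each $u\in\Pi_{j-1}$ has $M_j$ distinct descendants of depth $L_j$ in the pruned tree. Number them $s=0,\ldots,M_j-1$, and let $u[s]$ be a descendant of the $s$-th one, in the pruned tree, of depth $L_j+s$. Put
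\[
\Pi_j=\{u[s]:u\in\Pi_{j-1},\ 0\leq s<M_j\},
\]
so that $|\Pi_j|=N_j$. Let $W$ consist of the vertices of $V(r)$ that have a descendant in some $\Pi_j$. Each branch of $W$ starting from $r$ meets each $\Pi_j$ exactly once. These branches are thereby coded by the sequences $(s_j)_{j\geq1}$ with $0\leq s_j<M_j$.

In both cases, for $v\in W$ let $t\geq0$ be minimal such that $\prt^t(v)$ lies in some $\Pi_j$, and set
\[
\rho_v=2^{-t}H_j.
\]
Every vertex has at most two children in $W$, and $\rho_{\prt(v)}\leq2\rho_v$ for $v\in W\setminus\{r\}$.

\textit{Step 2: the weight.} We partition $V$ into sets $W_0,W_1,\ldots$, finite or infinite in number. Let $W_0$ be the set of proper ancestors of $w$, with $\mu_{\prt^n(w)}=2^{-n}$. Let $W_1$ be the piece attached to $r_1=w$. Fix an enumeration of $V$. If $W_0,\ldots,W_{i-1}$ do not cover $V$, take the first uncovered vertex, let $r_i$ be its earliest uncovered ancestor, and let $W_i$ be the piece attached to $r_i$. At each stage the covered set is closed under taking parents. So the pieces are disjoint, and they exhaust $V$. On $W_i$ we set
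\[
\mu=\kappa_i\rho,\quad\text{where }\kappa_1=2\text{ and }\kappa_i=2^i\max(1,\mu_{\prt(r_i)})\text{ for }i\geq2.
\]
A child of $v$ either lies in the same set $W_i$ as $v$ or is the root of a later piece. Hence $\sum_{u\in\Chi(v)}\mu_v/\mu_u\leq4+\sum_{i\geq1}2^{-i}=5$, and
\[
|(Bf)(v)|\,\mu_v\leq5\sup_{u\in\Chi(v)}|f(u)|\,\mu_u.
\]
It follows that $B$ is an operator on $X$.

\textit{Step 3: proof of {\rm(b)}.} Let $f\in X$ satisfy $0\leq f\leq Bf$. Let $r_i$ be ramified and $v\in W_i$, and write $I(i)=\{i':\prt(r_{i'})\in W_i\}$. For large $j$, iterating the inequality $f\leq Bf$ inside $W_i$ until we reach its set $\Pi_j$ gives
\[
f(v)\leq\sum_{u\in\Pi_j}f(u)+\sum_{i'\in I(i)}f(r_{i'}).
\]
By H\"older's inequality, the first sum is at most $N_j^{1/p^*}\|f\|/H_j=\|f\|/j$. Letting $j\to\infty$, we may drop it. Now the sets $I(i)$ are pairwise disjoint, and every $i'\in I(i)$ is larger than $i$ and has a ramified root $r_{i'}$. Applying the resulting inequality $n$ times, we obtain
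\[
f(v)\leq\sum_{i'\geq i+n}f(r_{i'})\leq\|f\|\sum_{i'\geq i+n}2^{-i'}\longrightarrow0\quad(n\to\infty).
\]
So $f$ vanishes on $W_i$, and in particular $f(w)=0$. If $V$ has no free right end, every $r_i$ is ramified. Then $f$ vanishes outside $W_0$, and by induction also on $W_0$.

If $Bh=zh$ with $|z|\geq1$, then $f=|h|$ satisfies $f\leq Bf$. Since (R) fails at $w$ by the same argument, Theorem \ref{t-chaos} shows that $B$ is not chaotic. This proves (b).

\textit{Step 4: proof of {\rm(a)}.} For every $i\geq1$ we construct a $\varphi$-integrable strongly mixing measure $\nu_i$ such that $e_v\in\bigcup_kP_k(\supp\nu_i)$ for all $v\in W_i$ and all ancestors $v$ of $r_i$. Proposition \ref{p-full} then gives (a).

Write $r=r_i$. The sequence $b=\sum_{n\geq1}e_{\prt^n(r)}$, summed over the existing ancestors, lies in $X$ by the choice of $\mu$ on $W_0$. If $r$ is not ramified, then $b+\chi_{W_i}\in X$ is a fixed point, and we take the point mass there.

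Let $r$ be ramified. For $j\geq1$ consider the Markov chain on $\{0,\ldots,M_j-1\}$ that moves from $s$ to $s+1$ if $s<M_j-2$, from $M_j-2$ to $M_j-1$ or to $0$ with equal probability, and from $M_j-1$ to $0$. It is irreducible and aperiodic. Let $(s_j(t))_{t\in\ZZ}$, $j\geq1$, be independent stationary versions of these chains. The time shift on the joint process is strongly mixing. Moreover,
\begin{equation}\label{e-chain}
\PP(s_j(t)=0)\leq\frac2{M_j},\qquad s_j(t+s)=s\ \Longrightarrow\ s_j(t)=0.
\end{equation}
For $n\in\ZZ$ let $\zeta_n$ be the branch of $W_i$ with code $(s_j(n-L_j))_{j\geq1}$, and let $\zeta_n(k)$ be its vertex of depth $k$. Define the random sequence
\[
x=b+\sum_{n\geq0}e_{\zeta_n(n)}.
\]
Then $Bx=b+\sum_{n\geq0}e_{\zeta_{n+1}(n)}$, which is the sequence obtained from the time-shifted process.

To estimate $x$, write $x=b+\sum_{j,t\geq0}x_{j,t}$. Here $x_{j,t}$ collects the terms $e_{\zeta_n(n)}$ for which the nearest ancestor of $\zeta_n(n)$ in $\bigcup_l\Pi_l$ lies in $\Pi_j$ and has degree $t$. Clearly $\|x_{0,t}\|\leq\kappa_i2^{-t}$. If $j\geq1$ and $n$ contributes to $x_{j,t}$, then comparing depths gives
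\[
n-t=L_j+s,\quad\text{where }s=s_j(n-L_j)=s_j(t+s).
\]
By \eqref{e-chain} this forces $s_j(t)=0$, and there are at most $M_j$ such $n$. Therefore
\[
\|x_{j,t}\|\leq\kappa_i2^{-t}H_jM_j^{1/p}\,\chi_{\{s_j(t)=0\}}\leq\kappa_i2^{-t}jN_j\,\chi_{\{s_j(t)=0\}}.
\]
From \eqref{e-M}, \eqref{e-chain} and subadditivity we get $\EE\sum_{j,t}\varphi(\|x_{j,t}\|)<\infty$. Since $\varphi$ is subadditive and unbounded, $\sum_{j,t}\|x_{j,t}\|<\infty$ almost surely. Thus $x\in X$ almost surely, and $\EE\varphi(\|x\|)<\infty$. The law $\nu_i$ of $x$ is a factor of the joint process, hence strongly mixing for $B$.

Finally, a vertex $v\in W_i$ of depth $n$ equals $\zeta_n(n)$ as soon as finitely many of the independent variables $s_j(n-L_j)$ take prescribed values. This has positive probability, and then $x\chi_{\gen(v)}=e_v$. For the ancestors $v$ of $r$ this equality always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-class}]
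If (ii) fails, then (i) fails by Theorem \ref{t-ex} and conjugacy.

Assume (ii), and let $B$ be frequently hypercyclic on $\ell^p(V,\mu)$. By Theorem \ref{t-fhc}, (L) holds. Let $v\in V$, and let $u\in V(v)$ start a free right end $(u,u_1,u_2,\ldots)$. Then $c_p(u,K)^p=\sum_{k\in K}|\mu_{u_k}|^p$ and $|\mu_{u_k}|\leq\|B\|\,|\mu_{u_{k+1}}|$. From \eqref{e-A} and Lemma \ref{l-BR} we get $\sum_k|\mu_{u_k}|^p<\infty$. The indicator function of the branch from $v$ through $u$ is thus a unit flow in $\ell^p(V,\mu)$. So (R) holds, and $B$ is chaotic by Theorem \ref{t-chaos}.
\end{proof}

\begin{remark}
Take the binary tree, $\KK=\CC$, $p=2$ and $\varphi(t)=t/\log(e+t)$. Theorem \ref{t-ex} gives a Hilbert space operator without unimodular eigenvalues that has a strongly mixing measure of full support with finite moments of all orders less than $1$. The existence of frequently hypercyclic or ergodic operators with no such eigenvalues was asked for in \cite[Question 3.19]{GM14} and \cite[Section 7]{GMM21}, and we claim no priority for it. An ergodic Hilbert space operator with empty point spectrum appears in Zhao \cite{Zhao}, who credits Steenbeck with an example carrying a non-trivial invariant measure. Our construction shows that the absence of unimodular eigenvalues occurs for scalar weighted shifts on every tree without a free right end, and under any moment condition weaker than the first.
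\end{remark}

\begin{thebibliography}{99}

\bibitem{Agn} K. Agneessens, Frequently hypercyclic random vectors, arXiv:2204.10091.

\bibitem{ACP} M. Azevedo, F. Costa Jr. and J. V. A. Pinto, On the dynamics of weighted shifts on Fr\'echet sequence spaces over trees, arXiv:2611.10053.

\bibitem{BaGr07} F. Bayart and S. Grivaux, Invariant Gaussian measures for operators on Banach spaces and linear dynamics, Proc. Lond. Math. Soc. 94 (2007), 181--210.

\bibitem{BaRu15} F. Bayart and I. Z. Ruzsa, Difference sets and frequently hypercyclic weighted shifts, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{BMPP16} J. B\`es, Q. Menet, A. Peris and Y. Puig, Recurrence properties of hypercyclic operators, Math. Ann. 366 (2016), 545--572.

\bibitem{CCZZ} X. Chen, M.-H. Cheng, L. Zhang and Z.-H. Zhou, Dynamics of weighted backward shifts on Ces\`aro spaces of rooted trees, arXiv:2609.21752.

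\bibitem{CDZ} X. Chen, J.-T. Dong and Z.-H. Zhou, Frequently hypercyclic backward shifts on lattice graphs, arXiv:2612.03317.

\bibitem{Fur81} H. Furstenberg, Recurrence in Ergodic Theory and Combinatorial Number Theory, Princeton University Press, 1981.

\bibitem{GL23} S. Grivaux and A. L\'opez-Mart\'inez, Recurrence properties for linear dynamical systems: an approach via invariant measures, J. Math. Pures Appl. 169 (2023), 155--188.

\bibitem{GM14} S. Grivaux and \'E. Matheron, Invariant measures for frequently hypercyclic operators, Adv. Math. 265 (2014), 371--427.

\bibitem{GMM21} S. Grivaux, \'E. Matheron and Q. Menet, Linear dynamical systems on Hilbert spaces: typical properties and explicit examples, Mem. Amer. Math. Soc. 269 (2021); cited from arXiv:1703.01854.

\bibitem{Gro00} K.-G. Grosse-Erdmann, Hypercyclic and chaotic weighted shifts, Studia Math. 139 (2000), 47--68.

\bibitem{GP23} K.-G. Grosse-Erdmann and D. Papathanasiou, Dynamics of weighted shifts on directed trees, Indiana Univ. Math. J. 72 (2023), 263--299.

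\bibitem{GP} K.-G. Grosse-Erdmann and D. Papathanasiou, Chaotic weighted shifts on directed trees, arXiv:2303.03980.

\bibitem{GrPe11} K.-G. Grosse-Erdmann and A. Peris Manguillot, Linear Chaos, Springer, London, 2011.

\bibitem{JJS12} Z. J. Jab{\l}o\'nski, I. B. Jung and J. Stochel, Weighted shifts on directed trees, Mem. Amer. Math. Soc. 216 (2012).

\bibitem{Mar17} R. A. Mart\'inez-Avenda\~no, Hypercyclicity of shifts on weighted $L^p$ spaces of directed trees, J. Math. Anal. Appl. 446 (2017), 823--842.

\bibitem{MePa} Q. Menet and D. Papathanasiou, Dynamics of weighted shifts on $\ell^p$-sums and $c_0$-sums, arXiv:2408.11153.

\bibitem{MuPe13} M. Murillo-Arcila and A. Peris, Strong mixing measures for linear operators and frequent hypercyclicity, J. Math. Anal. Appl. 398 (2013), 462--465.

\bibitem{Pet83} K. Petersen, Ergodic Theory, Cambridge University Press, 1983.

\bibitem{Zhao} G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292.

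\end{thebibliography}

\end{document}
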